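\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand\cH{\mathcal{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\eps{\epsilon}
\newcommand\cf{c_{\rm f}}
\newcommand\crig{c_{\rm r}}

\begin{document}

\title{The freezing threshold for hypergraph colourings\\ and rigidity beyond condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $q$-colourings of the random $k$-uniform hypergraph with $n$ vertices and $cn$ edges, where $q\geq 2$ and $k\geq 3$. Ayre and Greenhill showed that a typical colouring has linearly many frozen vertices when $c$ exceeds the rigidity threshold, provided that $c$ stays below condensation. We locate the \emph{freezing threshold}, above which every colouring has this property. As $q+k\to\infty$ it equals
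\[ \big(1+o(1/q)\big)\,\big(q-2+2^{(k-2)/(k-1)}\big)^{k-1}\ln q .\]
Above this density nearly all vertices are linearly frozen in every colouring. Below it there is a colouring with no frozen vertex at all. For $q=2$ the threshold is asymptotically half of the colourability threshold, as predicted by Braunstein, Dall'Asta, Semerjian and Zdeborov\'a.

As a consequence, for all but finitely many pairs $q,k\geq 3$, typical colourings remain frozen at all densities above the rigidity threshold, including the whole condensed phase. Below the rigidity threshold we reduce the bound on the number of frozen vertices from $o(n)$ to zero.
\end{abstract}

\section{Introduction}

A variable in a solution of a constraint satisfaction problem is frozen if no sequence of small modifications, each leading to another solution, can change its value. For random problems, statistical physics distinguishes two transitions involving frozen variables~\cite{BDSZ,GDSZ}. At the \emph{rigidity threshold} they appear in typical solutions, and at the \emph{freezing threshold} they appear in all solutions. Since frozen solutions are conjectured to be hard to find~\cite{ZK}, the second transition has been proposed as a final barrier for efficient algorithms~\cite{BDSZ}. It is also the harder one to locate, because it is governed by exponentially rare solutions. In this paper we locate it for hypergraph colouring.

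Let $\cH=\cH(n,k,cn)$ be a uniformly random simple $k$-uniform hypergraph on $[n]=\{1,\dots,n\}$ with $\lfloor cn\rfloor$ edges. A \emph{$q$-colouring}, or simply a \emph{colouring}, is a map from the vertices to $[q]$ under which no edge is monochromatic.

\textbf{Notation.} The parameters $q,k,c$ do not depend on $n$. Unless we say otherwise, asymptotic notation refers to $n\to\infty$, and w.h.p.\ means with probability $1-o(1)$. We write $\cH[S]$ for the hypergraph induced on $S$, and $\cH-S$ for the one induced on $[n]\setminus S$. The entropy of a distribution $\rho$ is $H(\rho)$, and $H(y)=-y\ln y-(1-y)\ln(1-y)$ for $y\in[0,1]$.

\begin{definition}
An \emph{$\ell$-path} is a sequence of colourings in which consecutive terms differ on at most $\ell$ vertices. A vertex $v$ is \emph{$\ell$-frozen} in a colouring $\sigma$ if it keeps the colour $\sigma(v)$ along every $\ell$-path from $\sigma$. The colouring $\sigma$ is \emph{thawed} if, for every vertex $v$ and every $j\in[q]$, some $1$-path from $\sigma$ ends in a colouring which gives $v$ the colour $j$.
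\end{definition}

In particular, a thawed colouring has no $\ell$-frozen vertex for any $\ell\geq1$. Put
\begin{equation}\label{cr}
\crig=\frac{q^{k-1}-1}{k}\,\min_{\lambda>0}\frac{\lambda}{(1-e^{-\lambda})^{(q-1)(k-1)}} .
\end{equation}
Ayre and Greenhill~\cite[Theorem 1.2]{AG} proved for $q,k\geq3$ that a random colouring of $\cH$ w.h.p.\ has linearly many $\Omega(n)$-frozen vertices if $c>\crig$, and only $o(n)$ vertices which are $1$-frozen if $c<\crig$. They assume that $c<(q^{k-1}-1)\ln q$, or that $q$ is large and $c$ is slightly below the condensation threshold. They leave open whether vertices remain frozen beyond that point, and their theorem says nothing about atypical colourings.

Our main theorem concerns all colourings. Define
\begin{equation}\label{cf}
\beta=2^{-1/(k-1)},\qquad Q=q-2+2\beta,\qquad \cf=Q^{k-1}\ln q .
\end{equation}

\begin{theorem}\label{freezing}
For every $\eps\in(0,1)$ there exists $K$ such that the following holds for all $q\geq2$ and $k\geq3$ with $q+k\geq K$.
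\begin{enumerate}
\item[\emph{(a)}] If $c\geq(1+\eps/q)\,\cf$ then there exists $\gamma>0$ such that w.h.p.\ every $q$-colouring of $\cH$ has at least $(1-\eps)n$ vertices which are $\gamma n$-frozen.
\item[\emph{(b)}] If $c\leq(1-\eps/q)\,\cf$ then w.h.p.\ $\cH$ has a thawed $q$-colouring.
\end{enumerate}
\end{theorem}

For comparison, the colourability threshold is $q^{k-1}\ln q-O(\ln q)$ for large $q$ or $k$; see~\cite{ACG,DFG}. Set
\[ \theta=(k-1)(q-Q)=2(k-1)(1-\beta), \]
which increases with $k$ from $4-2\sqrt2\approx1.17$ towards $\ln4\approx1.39$. By Theorem~\ref{freezing}, the freezing threshold is
\begin{align*}
&\big(4^{-1/q}+o_k(1)\big)\,q^{k-1}\ln q &&\text{for fixed $q$ and $k\to\infty$},\\
&q^{k-1}\ln q-\big(\theta+o_q(1)\big)\,q^{k-2}\ln q &&\text{for fixed $k$ and $q\to\infty$}.
\end{align*}
Thus we obtain the asymptotic width of the fully frozen phase in every regime. The case $q=2$ confirms, for $\cH(n,k,cn)$, the factor $\frac12$ predicted in~\cite{BDSZ}. We know of no earlier prediction for $q\geq3$. There the colourings which we construct break the symmetry between the colours: two classes are smaller than the others by a factor of about $\beta$, and they unfreeze each other layer by layer. This explains the form of $Q$.

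Since freezing occurs before condensation, we can remove the upper bound on $c$ from the rigidity transition.

\begin{theorem}\label{rigidity}
For every $\eps\in(0,1)$ there exists $K$ such that the following holds for all $q,k\geq3$ with $q+k\geq K$ and all $c>0$. Let $\sigma$ be a uniformly random $q$-colouring of $\cH$, if there is one.
\begin{enumerate}
\item[\emph{(a)}] If $c>\crig$ then there exists $\gamma>0$ such that w.h.p.\ either $\cH$ is not $q$-colourable or at least $(1-\eps)n$ vertices are $\gamma n$-frozen in $\sigma$.
\item[\emph{(b)}] If $c<\crig$ then w.h.p.\ $\sigma$ is thawed.
\end{enumerate}
\end{theorem}

Both theorems exclude finitely many pairs $(q,k)$, and we do not treat graphs. We also do not determine the exact freezing threshold for a fixed pair $(q,k)$, or the exact number of frozen vertices in the condensed phase.

After discussing related work in Section~\ref{related}, we reduce both theorems to three propositions in Section~\ref{outline}. These are proved in Sections~\ref{core}, \ref{empty} and~\ref{thaw}. The proof of Theorem~\ref{freezing} is self-contained, while Theorem~\ref{rigidity} also uses results from~\cite{AG}.

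\section{Related work}\label{related}

Frozen variables in typical solutions were established for several problems by Achlioptas and Coja-Oghlan~\cite{AC}. The exact rigidity threshold was found by Molloy~\cite{Molloy} for graph colouring, by Molloy and Restrepo~\cite{MR} for a class of Boolean problems including hypergraph $2$-colouring, and by Ayre and Greenhill~\cite{AG} for $q,k\geq3$. (In~\cite{Molloy,MR} it is called the freezing threshold.) These papers rely on the planted model, which stops describing typical solutions at condensation. Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} determined the exact condensation threshold for a wide class of problems and proved contiguity results below it. Recently Wang, Yin, Yu and Zhang~\cite{WYYZ} located the rigidity transition of random $k$-SAT for large $k$. They showed that below it every variable of a typical solution can be reversed by single flips, an analogue of Theorem~\ref{rigidity}(b).

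The rigorous results that we know about all solutions are upper bounds on the freezing threshold. Achlioptas and Ricci-Tersenghi~\cite{AR} proved that every cluster of random $k$-SAT has frozen variables above $\frac45+o_k(1)$ times the satisfiability threshold. Coja-Oghlan~\cite{Covers} proved that every $q$-colouring of a random graph is frozen when the average degree is within a certain additive constant of the colourability threshold, for large $q$, and asked for the true threshold. Braunstein, Dall'Asta, Semerjian and Zdeborov\'a~\cite{BDSZ} studied large deviations of the stripping (or whitening) process by the non-rigorous cavity method. Working with $2$-colourings of regular hypergraphs, they arrived at the factor $\frac12$.

Our proofs use several known ideas. Stripping a vertex unless it has two witnesses for each other colour is taken from~\cite{Covers}. Lemma~\ref{decouple} is a multitype version of a construction of Scalia-Tomba~\cite{ST}, which was applied to bootstrap percolation in~\cite{JLTV} and to its large deviations in~\cite{AK}. In the second moment we use balancing weights in the spirit of Achlioptas and Peres~\cite{AP}, and row-by-row estimates as in~\cite{AN,DFG}. Combining a weak second moment bound with concentration goes back to Frieze~\cite{Frieze}, and repairing a small exceptional set is in the style of {\L}uczak~\cite{Luczak}. Recolouring along trees appears in~\cite{AG,MR,Sem}.

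\section{Outline of the argument}\label{outline}

Let $\sigma$ map the vertices of a hypergraph to $[q]$, and let $j\neq\sigma(v)$. As in~\cite{AG}, a $k$-set $e\ni v$ is \emph{$(v,j)$-essential} if all vertices of $e\setminus\{v\}$ have colour $j$. Since $k\geq3$, a $k$-set is essential for at most one pair $(v,j)$.

A round of the \emph{stripping process} deletes, together with its edges, every vertex $v$ which has no $(v,j)$-essential edge for some $j\ne\sigma(v)$. A colouring is \emph{$T$-strippable} if no vertex survives $T$ rounds. Equivalently, there are levels $\ell(v)\in[T]$ and colours $\sigma^*(v)\neq\sigma(v)$ such that
\begin{equation}\label{levels}
\text{every $(v,\sigma^*(v))$-essential edge contains a vertex of level less than $\ell(v)$.}
\end{equation}
This property passes to subhypergraphs. In the opposite direction, a set $U$ is \emph{robust} if it contains at least two $(v,j)$-essential edges for every $v\in U$ and every $j\neq\sigma(v)$.

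In the next two propositions $0<\eps\leq1/10$, $q\geq2$, $k\geq3$, and $q+k$ is sufficiently large in terms of $\eps$.

\begin{proposition}\label{Pupper}
Let $R=Q+\eps/(k-1)$ and $c=R^{k-1}\ln q$. Then w.h.p.\ every colouring of $\cH$ has a robust set of size at least $(1-\eps)n$.
\end{proposition}

\begin{proposition}\label{Plower}
Let $R=Q-\eps/(k-1)$ and $c=R^{k-1}\ln q$. There is a constant $T$ such that w.h.p.\ $\cH-S_0$ has a $T$-strippable colouring for some set $S_0$ of $o(n)$ vertices.
\end{proposition}

The third proposition deals with the exceptional set.

\begin{proposition}\label{Pthaw}
Let $q\geq2$, $k\geq3$ and $c>0$. There exists $C>1$ such that for each fixed $T\geq1$, w.h.p.\ the following holds for every set $S_0$ with $|S_0|\leq C^{-T}n$ and every $T$-strippable colouring $\sigma$ of $\cH-S_0$.
\begin{enumerate}
\item[\emph{(i)}] Every colouring of $\cH$ which extends $\sigma$ is thawed.
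\item[\emph{(ii)}] There are a set $S\supseteq S_0$ with $|S|\leq8kT|S_0|$ and a colouring of $\cH$ which agrees with $\sigma$ on all vertices at distance more than $T$ from $S$.
\end{enumerate}
\end{proposition}

We also need a standard sparsity estimate.

\begin{lemma}\label{sparse}
There exists $C_0=C_0(k,c)>1$ such that for each fixed $\zeta\in(0,\frac12]$, w.h.p.\ any $s$ distinct edges of $\cH$ with $1\leq s\leq C_0^{-1/\zeta}n$ cover more than $(k-1-\zeta)s$ vertices.
\end{lemma}

\begin{proof}
Take $C_0=\max\{k,\,2ce^{k+1}k^k\}$. The probability that some set of $\lfloor(k-1-\zeta)s\rfloor$ vertices contains $s$ edges is at most
\[ \Big(\frac{en}{s}\Big)^{(k-1-\zeta)s}\Big(\frac{ecn}{s}\Big)^{s}\Big(\frac{ks}{n}\Big)^{ks}\leq\Big[\frac{C_0}{2}\Big(\frac sn\Big)^{\zeta}\Big]^s .\]
This is at most $2^{-s}$, and it tends to zero for each fixed $s$. Hence the sum over $s$ is $o(1)$.
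\end{proof}

\begin{proof}[Proof of Theorem~\ref{freezing}]
The property in (a) is preserved by adding edges, and the property in (b) by deleting edges. Apply Propositions~\ref{Pupper} and~\ref{Plower} with $\eps/10$ in place of $\eps$. Since $Q\geq q/2$, the two densities which occur there lie between $(1-\eps/q)\cf$ and $(1+\eps/q)\cf$. So it suffices to consider those densities.

For (a), let $U$ be a robust set for a colouring $\sigma$. Suppose that a colouring $\tau$ differs from $\sigma$ on $U$, and let $X=\{v\in U:\tau(v)\neq\sigma(v)\}$. Each $v\in X$ has two $(v,\tau(v))$-essential edges in $U$. Neither is monochromatic under $\tau$, so each contains a second vertex of $X$. This gives $2|X|$ distinct edges covering at most $|X|+2(k-2)|X|=(k-\frac32)\cdot2|X|$ vertices. By Lemma~\ref{sparse}, $|X|>\gamma n$ where $\gamma=C_0^{-2}/2$. Hence no $\gamma n$-path from $\sigma$ contains a first colouring which differs from $\sigma$ on $U$. All vertices of $U$ are therefore $\gamma n$-frozen.

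For (b), take $S_0$ and $\sigma$ from Proposition~\ref{Plower}, and then a set $S$ and a colouring $\tau$ from Proposition~\ref{Pthaw}(ii). Any set $X$ has at most $k\,(|X|\sum_v\deg(v)^2)^{1/2}$ neighbours, by the Cauchy--Schwarz inequality, and $\EE\sum_v\deg(v)^2=O(n)$. So w.h.p.\ the set $S_1$ of vertices within distance $T$ of $S$ has size $o(n)$. Now $\tau$ extends a $T$-strippable colouring of $\cH-S_1$, and it is thawed by Proposition~\ref{Pthaw}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Put $x=(q-1)(k-1)$ and $\alpha=ck/(q^{k-1}-1)$. In the \emph{planted model} one first chooses a random map $\sigma$ and then $\lfloor cn\rfloor$ random non-monochromatic edges. We use the following results from~\cite{AG}, valid for $q,k\geq3$ and $c<(q^{k-1}-1)\ln q$.
\begin{enumerate}
\item[\textbf{AG1}] (Theorem 1.2) If $c>\crig$ then for some $\gamma>0$, w.h.p.\ at least $(1-e^{-\lambda})^{q-1}n-o(n)$ vertices are $\gamma n$-frozen in $\sigma$. Here $\lambda$ is the largest solution of $\alpha=\lambda(1-e^{-\lambda})^{-x}$.
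\item[\textbf{AG2}] (Theorem 1.4) An event of probability $o(1)$ in the planted model has probability $o(1)$ for the pair $(\cH,\sigma)$.
\item[\textbf{AG3}] (Section 5.1) In the planted model, a given vertex survives $T$ rounds of stripping with probability $s_T+o(1)$, where $s_0=1$ and $s_{t+1}=(1-\exp(-\alpha s_t^{k-1}))^{q-1}$.
\end{enumerate}
We may assume that $\eps\leq1/10$. Then
\[ (1+\eps/q)\,\cf\leq e^{(\eps-\theta)/q}q^{k-1}\ln q\leq e^{-1/q}q^{k-1}\ln q<(q^{k-1}-1)\ln q .\]
So every $c>\crig$ is covered by Theorem~\ref{freezing}(a) or by AG1. In the latter case $\lambda\geq\lambda_{\rm r}$, where $\lambda_{\rm r}$ is the minimiser in \eqref{cr}. It satisfies $e^{\lambda_{\rm r}}-1=x\lambda_{\rm r}$. Hence $\lambda_{\rm r}\to\infty$ as $q+k\to\infty$, and $(1-e^{-\lambda})^{q-1}\geq1-1/\lambda_{\rm r}$. This proves (a).

For (b), taking $\lambda=\ln(2x)$ shows that the minimum in \eqref{cr} is at most $2\ln(2x)$, which is less than $k\ln q$ for large $q+k$. So AG2 and AG3 apply when $c<\crig$. The sequence $s_t$ is non-increasing, and a positive limit would give a solution of $\alpha=\lambda(1-e^{-\lambda})^{-x}$, contradicting $c<\crig$. Thus $s_t\to0$. Since $s_{t+1}\leq\alpha s_t^2$, we even have $C^Ts_T\to0$, with $C$ as in Proposition~\ref{Pthaw}.

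Let $S_0$ be the set of vertices which survive $T$ rounds. By Markov's inequality, in the planted model
\[ \lim_{T\to\infty}\limsup_{n\to\infty}\PP\big[|S_0|>C^{-T}n\big]=0 .\]
The same holds for $(\cH,\sigma)$, as otherwise a diagonal sequence of these events would contradict AG2. The restriction of $\sigma$ to $\cH-S_0$ is $T$-strippable, so Proposition~\ref{Pthaw}(i) completes the proof.
\end{proof}

\section{The robust core}\label{core}

In this section we prove Proposition~\ref{Pupper}. We use the binomial model, in which each $k$-set is an edge independently with probability $p=cn/\binom nk$. It has exactly $\lfloor cn\rfloor$ edges with probability $\Omega(n^{-1/2})$, so it suffices to bound the failure probability by $e^{-\Omega(n)}$.

\subsection{Decoupling the stripping process}

Fix a map $\sigma:[n]\to[q]$ with classes $V_j=\sigma^{-1}(j)$. A vertex $v\in U$ is \emph{weak in $U$} if, for some $j\neq\sigma(v)$, the set $U$ contains at most one $(v,j)$-essential edge. Start from $U=[n]$ and repeatedly delete the least weak vertex of $U$, or the least vertex of $U$ if none is weak. This orders all of $[n]$. The first set $U$ with no weak vertex is robust; call it $U_\sigma$. It may be empty.

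For $v\notin V_j$ and $0\leq s\leq|V_j|$, let $D_{v,j}(s)$ be the number of edges which consist of $v$ and $k-1$ of the last $s$ vertices of $V_j$ in this order. Although the order depends on the hypergraph, the counts behave as if it did not.

\begin{lemma}\label{decouple}
The sequences $(D_{v,j}(s))_s$, for different pairs $(v,j)$, are independent of each other and of the event that $\sigma$ is a colouring. Moreover $D_{v,j}(s)$ has distribution ${\rm Bin}\big(\binom s{k-1},p\big)$.
\end{lemma}

\begin{proof}
For a fixed order $\prec$ of $[n]$, define the array $D^\prec$ in the same way using $\prec$. Different pairs $(v,j)$ involve disjoint families of $k$-sets. So $D^\prec$ consists of independent sequences with the stated marginals, and its law does not depend on $\prec$.

Each step of the deletion process depends only on $U$ and on the numbers $D_{v,j}(|U\cap V_j|)$. Given any array $d$, run the process with these numbers read from $d$, and let $\prec_d$ be the resulting order. If $D=d$ then the true order is $\prec_d$, so $D^{\prec_d}=d$. Conversely, if $D^{\prec_d}=d$ then by induction on the steps the true process follows $\prec_d$, so $D=d$. Hence $\PP[D=d]=\PP[D^{\prec_d}=d]=\PP[D^{\prec}=d]$ for any fixed $\prec$. Finally, $D$ is determined by the non-monochromatic edges.
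\end{proof}

\subsection{The cost of stripping a colour class}

We measure the sizes of classes in units of $n/R$, and logarithms of probabilities in units of $(n/R)\ln q$. We will see that a class of initial size $a$ costs $g(a)$, and that stripping class $i$ when the current sizes are $x=(x_1,\dots,x_q)$ costs about $\kappa_i(x)$ per unit, where
\[ g(a)=a^k-ka+k-1\geq0,\qquad \kappa_i(x)=\min\Big\{k-1,\ k\min_{j\neq i}x_j^{k-1}\Big\}. \]
The following potential bounds the total cost from below. Let $W$ be the symmetric function on $[0,\infty)^2$ given by
\[ W(u,v)=kvu^{k-1}-(k-2)u^k\qquad\text{for }u\leq v. \]
For $u\leq v$ we have
\begin{equation}\label{dW}
\partial_2W=ku^{k-1},\qquad \partial_1W=ku^{k-2}\big((k-1)v-(k-2)u\big)\leq kv^{k-1}.
\end{equation}
The inequality is the tangent line bound for the strictly convex function $v^{k-1}$, so equality holds only if $u=v$. It follows that $W$ is continuously differentiable, and that $0\leq\partial_1W(u,v)\leq kv^{k-1}$ for all $u,v\geq 0$. Define
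\[ \widetilde W(y,z)=\min_{0\leq u\leq y,\ 0\leq v\leq z}\big\{W(u,v)+(k-1)(y-u+z-v)\big\},\qquad \Psi(x)=\min_{i\neq j}\widetilde W(x_i,x_j). \]
Since $W$ is non-decreasing in each argument, so is $\widetilde W$. Hence $\Psi(x)$ is the value of $\widetilde W$ at the two smallest coordinates of $x$. Write $\mathbf e_i$ for the $i$th unit vector.

\begin{lemma}\label{potential}
Let $x,x'\in[0,\infty)^q$ and $h>0$.
\begin{enumerate}
\item[\emph{(i)}] If $x'=x-h\mathbf e_i$ then $\Psi(x)\leq\Psi(x')+h\kappa_i(x)$.
\item[\emph{(ii)}] If $0\leq x_j-x_j'\leq h$ for all $j$ then $\Psi(x)\leq\Psi(x')+2kh$.
\item[\emph{(iii)}] We have $\sum_jg(x_j)+\Psi(x)\geq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $\Psi(x')$ is attained by a pair of indices avoiding $i$ then $\Psi(x)\leq\Psi(x')$. Otherwise $\Psi(x')=\widetilde W(x_i-h,z)$ with $z=\min_{j\neq i}x_j$. Let $(u,v)$ attain this value of $\widetilde W$. Both $(u,v)$ and $(u+h,v)$ are admissible for $\widetilde W(x_i,z)$. They increase the value by $(k-1)h$ and by at most $hkz^{k-1}$, respectively. For (ii), keep the same indices and the same $(u,v)$.

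For (iii), let $\psi(u)=\min_{y\geq u}(y^k-y)$, so that $\psi'(u)=\max\{ku^{k-1}-1,0\}$. For $y\geq u$ we have $g(y)+(k-1)(y-u)\geq\psi(u)+(k-1)(1-u)$. It therefore suffices to show that
\[ \Gamma(u,v)=\psi(u)+\psi(v)+(k-1)(2-u-v)+W(u,v) \]
is at least $\theta$ on $[0,\infty)^2$. The function $\Gamma$ tends to infinity with $u+v$, so it has a minimiser $(u,v)$, and we may take $u\leq v$. Since $\partial_1\Gamma(0,v)=-(k-1)$, we have $u>0$. Hence
\[ \psi'(v)+ku^{k-1}=k-1,\qquad \psi'(u)+\partial_1W(u,v)=k-1 .\]
If $\psi'(v)=0$ then $ku^{k-1}\leq kv^{k-1}\leq1$, contradicting the first equation. So that equation says $u^{k-1}+v^{k-1}=1$.

Suppose that $ku^{k-1}<1$, so that $\partial_1W(u,v)=k-1$. For $k=3$ this reads $6uv-3u^2=2(u^2+v^2)$, which is impossible since $5u^2-6uv+2v^2$ is positive definite. For $k\geq4$, note that $\partial_1W$ is non-decreasing in both arguments on $\{u\leq v\}$. Therefore
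\[ \partial_1W(u,v)\leq\partial_1W\big(k^{-1/(k-1)},1\big)=(k-1)k^{1/(k-1)}-(k-2)<k-1, \]
because $k^{1/(k-1)}\leq4^{1/3}<\frac53\leq2-\frac1{k-1}$. This is again a contradiction.

So $ku^{k-1}\geq1$, and the second equation becomes $\partial_1W(u,v)=kv^{k-1}$. By \eqref{dW}, $u=v=\beta$. Finally $\Gamma(\beta,\beta)=4\beta^k-2\beta+\theta=\theta$.
\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Proposition~\ref{Pupper}]
Choose $\delta=\delta(\eps)\in(0,1)$ with $14\delta+2\delta\ln(1/\delta)\leq\eps/2$, and set
\[ h=\frac{\delta}{2k},\qquad t_0=\lceil4/\delta^2\rceil,\qquad r=t_0+48/\delta^2,\qquad N=\frac nR\ln q,\qquad B=\lfloor hn/R\rfloor. \]
As $q+k$ is large, we may assume that
\begin{equation}\label{large}
qk\geq t_0\qquad\text{and}\qquad 13k(r+1)/\delta^2\leq q^{\delta^2k}.
\end{equation}
Call a map $\sigma$ \emph{bad} if it is a colouring and $|U_\sigma|<(1-\eps)n$. We show that, uniformly in $\sigma$,
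\begin{equation}\label{goal}
\PP[\sigma\text{ is bad}]\leq q^{-n}\exp\{-\eps N/2+O(1)\}.
\end{equation}
The proposition then follows by summing over $\sigma$.

Write $|V_j|=a_jn/R$, so that $\sum_ja_j=R$. Since $q^n=e^{NR}$ and $(k-1)(q-R)=\theta-\eps$,
\begin{equation}\label{proper}
\PP[\sigma\text{ is a colouring}]=\exp\Big\{-N\sum_ja_j^k+O(1)\Big\}=q^{-n}\exp\Big\{N\Big(\theta-\eps-\sum_jg(a_j)\Big)+O(1)\Big\}.
\end{equation}
This gives \eqref{goal} unless $\sum_jg(a_j)\leq2$, which we now assume. We have $g(1+z)\geq\binom k2z^2$ for $z\geq0$, and $g(1-h)\geq\binom k2h^2(1-h)^{k-2}\geq\delta^2/24$. Hence
\begin{equation}\label{sizes}
a_j\leq1+3/k\ \text{ for all }j,\qquad\text{and}\qquad a_j<1-h\ \text{ for at most $48/\delta^2$ colours }j.
\end{equation}

\emph{Routes.} Put $x^0_j=\max\{a_j-h,0\}$. Given colours $i_1,i_2,\dots$, let $x^t=x^{t-1}-h\mathbf e_{i_t}$. Stop at the first time $t_*\geq0$ at which $\min_j(x_j^{t_*})^{k-1}<\delta$ or $t_*=t_0$. All coordinates stay non-negative, as $h<\delta\leq\delta^{1/(k-1)}$. Call $(i_1,\dots,i_{t_*})$ a \emph{route}. There are $O(1)$ routes. For $1\leq t\leq t_*$ write $\kappa^t=\kappa_{i_t}(x^{t-1})$, and note that $\kappa^t\geq\delta k$. We claim that every route satisfies
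\begin{equation}\label{cost}
\sum_jg(a_j)+(1-4\delta)\,h\sum_{t=1}^{t_*}\kappa^t\geq\theta-\eps/2 .
\end{equation}
If $t_*=t_0$ then $h\sum_t\kappa^t\geq t_0\delta^2/2\geq2$, which is enough. Otherwise, with $z=\delta^{1/(k-1)}$, we obtain from \eqref{sizes} that
\[ \Psi(x^{t_*})\leq W(z,1+3/k)=\delta\big(3+2z+k(1-z)\big)\leq5\delta+2\delta\ln(1/\delta). \]
By Lemma~\ref{potential}(i) and (ii), $h\sum_t\kappa^t\geq\Psi(a)-6\delta-2\delta\ln(1/\delta)$. By part (iii), the left side of \eqref{cost} is then at least $(1-4\delta)(\theta-6\delta-2\delta\ln(1/\delta))\geq\theta-\eps/2$.

\emph{A bad map follows a route.} Split the vertices of each class, in order of deletion, into consecutive batches of size $B$. Since $R\geq q/2$, \eqref{large} gives $(t_0+q)B\leq2\delta n\leq\eps n$. So if $\sigma$ is bad then at least $t_0$ full batches are completed before the process reaches $U_\sigma$. Let $A_t\subseteq V_{i_t}$ be the $t$th batch to be completed. The colours $i_t$ define a route.

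Let $t\leq t_*$. Just before a vertex $v\in A_t$ is deleted, at most $t-1$ batches are complete, and each class has lost fewer than $B$ vertices outside its complete batches. So $|U\cap V_j|\geq x_j^{t-1}n/R$ for every $j$. As $v$ is weak in $U$,
\begin{equation}\label{weak}
D_{v,j}\big(\lceil x_j^{t-1}n/R\rceil\big)\leq1\qquad\text{for some }j\neq i_t .
\end{equation}

\emph{The probability of a route.} Fix a route, and let $P_t$ be the probability of \eqref{weak} for a given $v\in V_{i_t}$. A binomial variable $Y$ satisfies $\PP[Y\leq1]\leq\delta^{-1}\EE[\delta^Y]\leq\delta^{-1}e^{-(1-\delta)\EE Y}$. By Lemma~\ref{decouple}, the variable in \eqref{weak} has mean $k(x_j^{t-1})^{k-1}\ln q+o(1)$. By \eqref{sizes}, all but at most $r$ colours have $x_j^{t-1}\geq1-2h$, and hence $(x_j^{t-1})^{k-1}\geq1-\delta$. Since $(1-\delta)^2k-1\geq(1-3\delta)(k-1)$,
\[ P_t\leq\frac{1+o(1)}{\delta}\Big(r\,q^{-(1-\delta)\kappa^t}+q^{1-(1-\delta)^2k}\Big)\leq(1+o(1))\,\frac{r+1}{\delta}\,q^{-(1-3\delta)\kappa^t}. \]
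There are at most $(e|V_{i_t}|/B)^B\leq(12k/\delta)^B$ choices for $A_t$. By Lemma~\ref{decouple}, the events \eqref{weak} for different vertices are independent, also after conditioning on $\sigma$ being a colouring. Using \eqref{large} and $\kappa^t\geq\delta k$, the conditional probability that suitable disjoint sets $A_1,\dots,A_{t_*}$ exist is at most
\[ \prod_{t=1}^{t_*}\Big(\frac{12kP_t}{\delta}\Big)^B\leq\prod_{t=1}^{t_*}q^{-(1-4\delta)\kappa^tB}=\exp\Big\{-(1-4\delta)Nh\sum_t\kappa^t+O(1)\Big\}. \]
Multiplying by \eqref{proper}, applying \eqref{cost} and summing over the routes proves \eqref{goal}.
\end{proof}

\section{Colourings with an empty core}\label{empty}

In this section we prove Proposition~\ref{Plower}. Now $R=q-(\theta+\eps)/(k-1)$, where $\theta+\eps\leq\frac32$. So $q-1\leq R\leq q$, and $R^{k-1}\geq q^{k-1}/4$ by Bernoulli's inequality. With $\mu=R^{1-k}$ we have
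\begin{equation}\label{mu}
c\mu=\ln q,\qquad\text{and}\qquad qk\mu\leq4kq^{2-k}\to0\quad\text{as }q+k\to\infty.
\end{equation}

\subsection{Types and weights}

We count colourings together with their levels. Define $L$, $b$ and $a$ by
\[ L=\lceil10k/\eps\rceil,\qquad b=1-\frac{\eps}{2q(k-1)},\qquad 2a+(q-2)b=R. \]
Then $\beta-\frac{\eps}{2(k-1)}\leq a\leq\beta-\frac{\eps}{4(k-1)}$. In particular $0<a\leq b$ and $2a^{k-1}\leq e^{-\eps/4}$.

The set $\Omega$ of \emph{types} consists of the \emph{special} types $(i,t)$, with colour $i\in\{1,2\}$ and level $t\in[L]$, and the \emph{ordinary} types $j\in\{3,\dots,q\}$, with colour $j$. Let $\rho$ be the distribution on $\Omega$ with mass $a/(RL)$ on each special type and mass $b/R$ on each ordinary type.

For $j\geq3$ let $F_j=\{(j,\dots,j)\}\subseteq\Omega^k$. For $i\in\{1,2\}$ let $F_i$ consist of
\begin{itemize}
\item the tuples whose entries all have colour $i$, and
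\item the tuples with one entry $(3-i,t)$ and $k-1$ entries of colour $i$ and level at least $t$, for any $t\in[L]$.
\end{itemize}
The sets $F_i$ are disjoint. The tuples in $F=\bigcup_iF_i$ are \emph{forbidden}. An assignment of types to the vertices with no forbidden edge gives an $(L+1)$-strippable colouring. Indeed, \eqref{levels} holds if special vertices have $\sigma^*(v)=3-\sigma(v)$, while ordinary vertices have level $L+1$ and $\sigma^*(v)=1$.

Let $X=(X_1,\dots,X_k)$ have independent entries with law $\rho$, and put $d(x)=\PP[X\in F\mid X_1=x]$. Writing $y_t=(L-t+1)/L$, we have
\[ d(i,t)=\Big(\frac aR\Big)^{k-1}\Big(1+y_t^{k-1}+\frac{k-1}{L}\sum_{s=1}^ty_s^{k-2}\Big)\leq\Big(\frac aR\Big)^{k-1}\Big(2+\frac kL\Big), \]
because the terms with $s\geq2$ contribute at most $\int_{y_t}^1(k-1)y^{k-2}\,dy=1-y_t^{k-1}$. Hence
\begin{equation}\label{degree}
d(x)\leq e^{-\eps/5}\mu\ \text{ for special }x,\qquad d(x)=b^{k-1}\mu\leq e^{-\eps/(2q)}\mu\ \text{ for ordinary }x.
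\end{equation}

Since $d$ is not constant, we introduce weights to balance it. Consider the equation
\[ \eta(x)=\EE\Big[\mathbf 1_F(X)\Big(1+\sum_{i=1}^k\eta(X_i)\Big)\ \Big|\ X_1=x\Big]\qquad(x\in\Omega). \]
By \eqref{mu} we may assume that $k\mu\leq\frac12$. Then the right side defines a contraction of $[0,2\mu]^\Omega$ in the maximum norm, so there is a solution $\eta$ in this set. For $\mathbf x\in\Omega^k$ define
\[ u(\mathbf x)=\mathbf 1_F(\mathbf x)\Big(1+\sum_i\eta(x_i)\Big),\qquad w(\mathbf x)=1+\sum_i\eta(x_i)-u(\mathbf x). \]
Both functions are symmetric and non-negative, $w$ vanishes on $F$, and
\begin{equation}\label{balanced}
\EE[w(X)\mid X_1=x]=\xi:=1+(k-1)\EE\,\eta(X_1)\geq1\qquad\text{for every }x\in\Omega.
\end{equation}
Also $u^2\leq\omega:=(1+2k\mu)^2$, and $q(\omega-1)\to0$ as $q+k\to\infty$.

\subsection{The second moment}

A \emph{coupling} is a distribution $\pi$ on $\Omega^2$ with both marginals equal to $\rho$. Put $\bar\pi=\rho\otimes\rho$, $\Delta=\pi-\bar\pi$ and $\pi_t=\bar\pi+t\Delta$. For $f:\Omega^k\to\mathbb R$ define the polynomial
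\[ \Phi_f(\pi)=\sum_{\mathbf x,\mathbf y\in\Omega^k}f(\mathbf x)f(\mathbf y)\prod_{i=1}^k\pi(x_i,y_i). \]
The \emph{energy} and the \emph{information} of $\pi$ are
\[ E(\pi)=\Phi_u(\pi)-\Phi_u(\bar\pi)-\nabla\Phi_u(\bar\pi)\cdot\Delta,\qquad I(\pi)=\sum_{\Omega^2}\Big(\pi\ln\frac{\pi}{\bar\pi}-\pi+\bar\pi\Big). \]
For a coupling, $I(\pi)=2H(\rho)-H(\pi)\geq 0$.

\begin{lemma}\label{expand}
Every coupling satisfies $\Phi_w(\pi)=\xi^2+E(\pi)$.
\end{lemma}

\begin{proof}
Expand $\prod_i(\bar\pi+\Delta)(x_i,y_i)$ according to the set $J$ of coordinates which carry $\Delta$. The rows and columns of $\Delta$ sum to zero. By \eqref{balanced}, the term $J=\emptyset$ contributes $\xi^2$ to $\Phi_w(\pi)$, and the terms with $|J|=1$ contribute nothing.

Let $|J|\geq2$. The function $w+u$ is a sum of functions of a single coordinate. If $w(\mathbf x)$ is replaced by a function of $x_i$ alone, then summing over $x_j$ for some $j\in J\setminus\{i\}$ gives zero. So we may replace $w(\mathbf x)$ by $-u(\mathbf x)$, and likewise $w(\mathbf y)$ by $-u(\mathbf y)$. The terms of $\Phi_u(\pi)$ with $|J|\geq2$ sum to $E(\pi)$.
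\end{proof}

\begin{lemma}\label{energy}
If $q+k$ is sufficiently large then $cE(\pi)\leq I(\pi)$ for every coupling $\pi$.
\end{lemma}

\begin{proof}
We make two observations. First, $E(\pi_t)$ and $I(\pi_t)$ vanish at $t=0$ together with their first derivatives. So it suffices to compare their second derivatives for $0\leq t<1$. These are
\begin{equation}\label{second}
k(k-1)\sum_{\mathbf x,\mathbf y}u(\mathbf x)u(\mathbf y)\Delta(x_1,y_1)\Delta(x_2,y_2)\prod_{i=3}^k\pi_t(x_i,y_i)
\qquad\text{and}\qquad\sum_{\Omega^2}\frac{\Delta^2}{\pi_t}.
\end{equation}
Second, $\Phi_u$ is homogeneous of degree $k$ with non-negative coefficients, so Euler's identity gives
\begin{equation}\label{euler}
E(\pi)\leq\Phi_u(\pi)+k\,\Phi_u(\bar\pi).
\end{equation}

\medskip\noindent\textbf{Case 1:} $q\geq q_0(\eps)$. In this case $o(\cdot)$ refers to $q\to\infty$, uniformly in $k\geq 3$.

Divide $\Omega$ into \emph{blocks}: the special types form one block, and each ordinary type is a block by itself. Every forbidden tuple lies within one block. So $\Phi_u=\sum_{A,B}\Phi_{AB}$, summed over pairs of blocks, where $\Phi_{AB}$ involves only the entries of $\pi$ in $A\times B$. Split $E=\sum E_{AB}$ and $I=\sum I_{AB}$ in the same way. Both observations apply to each pair separately. Write $s=\pi(A\times B)$ and $\bar s=\bar\pi(A\times B)\leq16/q^2$. Put $\delta=\eps/10$ and $p=b/R$, so that $1/q\leq p\leq1/(q-1)$.

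\emph{Small entries.} Suppose that $s\leq q^{-1-\delta}$. Then $s_t=\pi_t(A\times B)\leq q^{-1-\delta}$ for all $t$. Let $\Lambda=\sum_{A\times B}|\Delta|$. By \eqref{second}, the second derivative of $E_{AB}$ is at most $\omega k^2s_t^{k-2}\Lambda^2$. By Cauchy--Schwarz, that of $I_{AB}$ is at least $\Lambda^2/s_t$. Since
\[ c\,\omega k^2s_t^{k-1}\leq\omega k^2q^{-\delta(k-1)}\ln q=o(1), \]
we obtain $cE_{AB}\leq I_{AB}$.

\emph{Intermediate entries.} Suppose that $s>q^{-1-\delta}$, and that either one of the blocks is special or $s\leq p/2$. Then $\Phi_{AB}(\pi)\leq\omega e^{-\eps/5}\mu s$. In the first case this follows from \eqref{degree}, by conditioning on $(x_1,y_1)$ and keeping only the requirement that the tuple in the special block is forbidden. In the second it follows from $\Phi_{AB}(\pi)\leq\omega s^k$. Similarly $\Phi_{AB}(\bar\pi)\leq\omega\mu^2\bar s$. By \eqref{mu}, \eqref{euler} and the log-sum inequality,
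\[ cE_{AB}\leq\big(e^{-\eps/5}+o(1)\big)s\ln q,\qquad I_{AB}\geq s\ln(s/\bar s)-s\geq(1-\delta-o(1))\,s\ln q. \]
As $e^{-\eps/5}<1-\delta$, we again have $cE_{AB}\leq I_{AB}$.

\emph{Large entries.} It remains to treat an ordinary type $i$ such that $\pi(i,j_0)>p/2$ for some ordinary $j_0$. For such $i$ we bound the sum over all ordinary $j$ at once. Put $z_j=\pi(i,j)/p$ and $y=1-z_{j_0}<\frac12$. The other $z_j$ with $j\geq3$ have sum $y'\leq y$.

We have $\omega cp^{k-1}\leq(1-\frac{\eps}{3q})\ln q$ and $qkp^k=o(1/q)$. Moreover $\sum_{j\geq 3}z_j^k\leq(1-y)^3+y^3=1-3y+3y^2$, and the last expression is at least $\frac14$. So \eqref{euler} gives
\[ \frac cp\sum_{j\geq3}E_{ij}\leq\omega cp^{k-1}\Big(\sum_{j\geq3}z_j^k+qkp^k\Big)\leq(1-3y+3y^2)\ln q-\frac{\eps\ln q}{13q}. \]
On the other hand, the log-sum inequality and $(q-3)p\leq1$ give
\[ \sum_{j\geq3,\ j\neq j_0}\Big(z_j\ln\frac{z_j}p-z_j\Big)\geq y'\ln y'-y'\geq y\ln y-y. \]
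Therefore
\[ \frac1p\sum_{j\geq3}I_{ij}\geq(1-y)\ln\frac1p-H(y)-1+(q-2)p\geq(1-y)\ln q-H(y)-\frac4q. \]
Subtracting, we obtain
\[ \frac1p\sum_{j\geq3}(I_{ij}-cE_{ij})\geq\big[(2y-3y^2)\ln q-H(y)\big]+\frac{\eps\ln q}{13q}-\frac4q. \]
For $y\leq\frac13$ the bracket is at least $y\ln q-y\ln(e/y)\geq-1/q$. For $\frac13\leq y\leq\frac12$ it is at least $\frac14\ln q-\ln2>0$. So the right side is positive when $q_0$ is large. Summing the three estimates completes Case~1.

\medskip\noindent\textbf{Case 2:} $q<q_0(\eps)$. Here we may fix $q$, and $o(\cdot)$ refers to $k\to\infty$.

Let $p_i=1/q+o(1)$ be the mass of colour $i$ under $\rho$. Let $\nu_{ij}$ be the mass of the colour pair $(i,j)$ under $\pi$. Choose $\delta\in(0,\frac14)$, depending only on $q$ and $\eps$, such that
\begin{equation}\label{delta}
(1-\delta)\ln q-H(\delta)>e^{-\eps/(3q)}\ln q.
\end{equation}
Call $(i,j)$ \emph{heavy} if $\nu_{ij}>(1-\delta)/q$. Each $i$ has at most one heavy pair $(i,j)$. Note that if $\mathbf x\in F_i$ and $\mathbf y\in F_j$, then at least $k-2$ of the pairs $(x_l,y_l)$ have colours $(i,j)$.

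Suppose that no pair is heavy. Then every colour pair has mass at most $(1-\delta)/q$ under every $\pi_t$. By \eqref{second}, the second derivative of $cE(\pi_t)$ is at most
\[ c\,\omega k^2\cdot q^2k^2\Big(\frac{1-\delta}q\Big)^{k-4}\|\Delta\|_1^2=o(1)\,\|\Delta\|_1^2, \]
while that of $I(\pi_t)$ is at least $\|\Delta\|_1^2$. The lemma follows in this situation.

Now suppose that there are $r\geq1$ heavy pairs. By \eqref{degree} and the symmetry between colours $1$ and $2$, we have $\PP[X\in F_i]\leq e^{-\eps/(3q)}\mu p_i$ for every $i$. So $F_i\times F_j$ contributes at most $\omega e^{-\eps/(3q)}p_i\ln q$ to $c\Phi_u(\pi)$. If $(i,j)$ is not heavy then it contributes at most $c\,\omega k^2\nu_{ij}^{k-2}=o(1)$. Also $ck\Phi_u(\bar\pi)\leq\omega k\mu\ln q=o(1)$. By \eqref{euler},
\[ cE(\pi)\leq\frac rq\,e^{-\eps/(3q)}\ln q+o(1). \]
Passing from types to colours does not increase mutual information, so $I(\pi)\geq\sum_i\sum_j\nu_{ij}\ln\frac{\nu_{ij}}{p_ip_j}$. Each inner sum is non-negative. If $(i,j)$ is heavy and $z=\nu_{ij}/p_i$, then by the log-sum inequality the $i$th inner sum is at least $p_i\big(z\ln(1/p_j)-H(z)\big)$. Hence
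\[ I(\pi)\geq\frac rq\big((1-\delta)\ln q-H(\delta)\big)-o(1), \]
and \eqref{delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plower}]
Let $e_1,\dots,e_m$ be independent uniform elements of $[n]^k$, where $m=\lfloor cn\rfloor$. Fix integers $n_x=\rho(x)n+O(1)$ with sum $n$. Define
\[ Z=\sum_\varphi\prod_{i=1}^mw(\varphi(e_i)), \]
where $\varphi$ ranges over the maps $[n]\to\Omega$ which take each value $x$ exactly $n_x$ times. By \eqref{balanced}, $\EE Z=e^{o(n)}(e^{H(\rho)}\xi^c)^n$.

To bound $\EE Z^2$, group the pairs of maps by their joint empirical distribution $\pi$. There are polynomially many such $\pi$, each arises from at most $e^{nH(\pi)}$ pairs, and its marginals are $\rho+O(1/n)$. By continuity and compactness,
\[ \EE Z^2\leq e^{o(n)}\max_{\pi\text{ a coupling}}\big(e^{H(\pi)}\Phi_w(\pi)^c\big)^n. \]
By Lemmas~\ref{expand} and~\ref{energy}, and since $\xi\geq1$, every coupling satisfies
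\[ e^{H(\pi)}\Phi_w(\pi)^c\leq e^{2H(\rho)}\xi^{2c}\exp\{-I(\pi)+cE(\pi)/\xi^2\}\leq e^{2H(\rho)}\xi^{2c}. \]
Hence $\PP[Z>0]\geq(\EE Z)^2/\EE Z^2\geq e^{-o(n)}$.

Let $Y$ be the minimum, over all $\varphi$, of the number of indices $i$ with $\varphi(e_i)\in F$. If $Z>0$ then $Y=0$. Changing one $e_i$ changes $Y$ by at most one, so the bounded differences inequality gives $\PP[Y=0]\leq\exp\{-2(\EE Y)^2/m\}$. Thus $\EE Y=o(n)$, and w.h.p.\ $Y=o(n)$.

The expected number of tuples $e_i$ which repeat a vertex, or which coincide as sets with an earlier tuple, is $O(1)$. Replacing these by new uniformly random distinct $k$-sets produces $\cH$. So w.h.p.\ some $\varphi$ makes only $o(n)$ edges of $\cH$ forbidden. Let $S_0$ be the union of these edges, and take $T=L+1$.
\end{proof}

\section{Thawing}\label{thaw}

\begin{proof}[Proof of Proposition~\ref{Pthaw}]
Let $C=64kC_0^8$, and assume that the conclusion of Lemma~\ref{sparse} holds for $\zeta=\frac12$ and for $\zeta=1/(4T+4)$. For part (i), add to $S_0$ the vertex $v$ which we wish to recolour. In either part, for large $n$,
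\begin{equation}\label{small}
16kT|S_0|\leq C_0^{-8T}n.
\end{equation}
Fix levels $\ell$ and colours $\sigma^*$ which satisfy \eqref{levels} in $\cH-S_0$.

\medskip\noindent\textbf{Step 1: enlarging $S_0$.} Given a set $S$, explore from it as follows. The vertices of $S$ have depth $0$. For $d=0,\dots,T$ in turn, and each vertex $w$ of depth $d$, examine each edge $e\ni w$ which is not contained in $S$ and has not yet been examined. If no vertex of $e\setminus\{w\}$ has a depth, then these vertices receive depth $d+1$ and become children of $w$. Otherwise the exploration fails. Call $S$ \emph{closed} if the exploration does not fail.

Suppose that it fails at $e$, which contains $w$ and another vertex $w'$ with a depth. Take $e$ together with the edges on the paths leading back to $S$ from $w$ and from $w'$. These are $j\leq2T+2$ edges, none contained in $S$, and they cover at most $(k-1)j-1$ vertices outside $S$. Add these vertices to $S$.

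Start from $S=S_0$ and repeat this operation while $S$ is not closed. The empty set is closed, so assume that $S_0\neq\emptyset$. After $t$ operations we have $s\leq(2T+2)t$ distinct edges covering at most $|S_0|+(k-1)s-t$ vertices. If $t=2|S_0|$ then this is at most $(k-1-\frac1{4T+4})s$, contrary to \eqref{small} and Lemma~\ref{sparse}. So we reach a closed set $S\supseteq S_0$ with $|S|\leq8kT|S_0|$.

\medskip\noindent\textbf{Step 2: recolouring outside $S$.} Consider any map $[n]\to[q]$ which agrees with $\sigma$ outside $S$. Call a change of colour at one vertex \emph{safe} if afterwards no edge through that vertex is monochromatic. We claim the following. Let $e$ be an edge examined from $w$ such that $e\setminus\{w\}$ is monochromatic, and let $u\in e\setminus\{w\}$ satisfy ${\rm depth}(u)+\ell(u)\leq T+1$. Then there is a sequence of safe changes at descendants of $u$, after which it is safe to give $u$ the colour $\sigma^*(u)$.

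We use induction on $\ell(u)$. Since $u$ has depth at most $T$ and $S$ is closed, every edge $f\neq e$ through $u$ was examined from $u$ and avoids $S$. If $f$ is $(u,\sigma^*(u))$-essential then by \eqref{levels} it contains a child of $u$ of smaller level. Recolour that child using the induction hypothesis. These operations take place in disjoint subtrees, so they do not interfere. Afterwards, giving $u$ the colour $\sigma^*(u)$ makes no edge $f\neq e$ monochromatic. It also leaves two colours on $e\setminus\{w\}$, since $k\geq3$. This proves the claim.

Every edge $e$ which meets $S$ without being contained in $S$ has exactly one vertex in $S$, and its other vertices have depth $1$. Apply the claim to each such edge for which $e\setminus S$ is monochromatic. Using only safe changes at depths $1,\dots,T$, we reach a map under which every edge not contained in $S$ has two colours outside $S$. These edges now impose no constraint on the colours in $S$.

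\medskip\noindent\textbf{Step 3: recolouring inside $S$.} For every non-empty $X\subseteq S$, the hypergraph $\cH[X]$ has a vertex of degree at most one. Otherwise, choosing two edges at each vertex gives $s\leq2|X|$ edges which cover $X$ twice. Then $|X|\leq ks/2\leq(k-\frac32)s$, contrary to \eqref{small} and Lemma~\ref{sparse}.

We deduce by induction on $|X|$ that $\cH[X]$ has a colouring, and that any two of its colourings are joined by a $1$-path. An isolated vertex causes no difficulty, so let $u$ lie in exactly one edge $e$ of $\cH[X]$. Any colouring of $\cH[X\setminus\{u\}]$ extends to $u$. Given two colourings of $\cH[X]$, follow a $1$-path between their restrictions to $X\setminus\{u\}$. If the next change would make $e$ monochromatic, then $e\setminus\{u\}$ currently has two colours, since $k\geq3$. So we may first give $u$ another colour and then make the change. At the end, give $u$ its target colour.

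\medskip
For (ii), extend $\sigma$ arbitrarily to $[n]$, perform Step~2, and then use any colouring of $\cH[S]$ on $S$. For (i), start from the given colouring of $\cH$. Step~2 is then a $1$-path. By permuting colours, $\cH[S]$ has a colouring in which $v$ has any prescribed colour, and Step~3 continues the $1$-path to it.
\end{proof}

\end{document}
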